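\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{The parity of an automorphism over finite fields of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=2^{m}\geq4$. By work of Asgarli, Lai, Nakahara and Zimmermann, and of Genevois, Lonjou and Urech, no automorphism of a smooth projective rational surface over $\FF_{q}$ permutes the rational points oddly. We prove this in every dimension, for all smooth projective varieties whose structure sheaf has no higher cohomology. These include the geometrically stably rational varieties and the Fano complete intersections. We also prove that the permutation of the closed points of any given degree is even. The proof expresses the sign through an equivariant fixed point formula on the Hilbert square, and uses no classification and no resolution of singularities.
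\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $k=\FF_{q}$. An automorphism $f$ of $X$ permutes the finite set $X(k)$, and so has a sign. Both signs occur on $\PP^{1}$ when $q$ is odd or $q=2$. In the first case a generator of $k^{*}$ acts as a $(q-1)$-cycle, and in the second $x\mapsto x+1$ is a transposition.

The remaining fields behave differently. This emerged from Cantat's study \cite{Cantat} of \emph{birational permutations}, that is, birational self-maps which are defined, along with their inverses, at all rational points. For $q=2^{m}\geq4$ his constructions on $\PP^{2}$ gave all even permutations but no odd one. Asgarli, Lai, Nakahara and Zimmermann \cite{ALNZ} proved that there is no odd one. Building on part of their work, Genevois, Lonjou and Urech proved the following.

\begin{thm}[Genevois, Lonjou, Urech \cite{GLU}]\label{thm:GLU}
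If $q=2^{m}\geq4$ and $X$ is a smooth projective rational surface over $\FF_{q}$, then every birational permutation of $X$ is even on $X(\FF_{q})$.
\end{thm}

Both proofs use generators of the plane Cremona group and the geometry of conic bundles and del Pezzo surfaces. In higher dimension the only general result that we know of is that linear automorphisms of $\PP^{n}$ are even \cite{ALNZ}. This leaves the following problem, a projective counterpart of Maubach's question about affine space \cite{Maubach}.

\begin{problem}\label{prob:main}
\emph{Let $q=2^{m}\geq4$. Can a smooth projective rational variety over $\FF_{q}$, of any dimension, have an automorphism that is odd on the rational points?}
\end{problem}

We show that it cannot. Rationality enters only through the following property.

\begin{defn}
A smooth projective variety $X$ over $k$ is \emph{acyclic} if $H^{0}(X,\OO_{X})=k$ and $H^{i}(X,\OO_{X})=0$ for all $i>0$.
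\end{defn}

Acyclicity can be checked over $\bar{k}$. It is a stable birational invariant, by a theorem of Chatzistamatiou and R\"ulling \cite{CR} and the K\"unneth formula. So every geometrically stably rational $X$ is acyclic. Smooth Fano complete intersections and classical Enriques surfaces are also acyclic.

\begin{thm}\label{thm:main}
Let $q=2^{m}\geq4$ and let $X$ be an acyclic variety over $\FF_{q}$. Then every automorphism of $X$ is even on $X(\FF_{q})$.
\end{thm}

For example, if $f$ is an involution then the number of its rational fixed points is congruent to $|X(\FF_{q})|$ modulo $4$. Theorem \ref{thm:main} may be viewed as a second order version of the congruence $|X(\FF_{q})|\equiv1\pmod2$, which follows for acyclic $X$ from Fulton's fixed point formula \cite{Fulton}.

Some hypothesis on $X$ is needed, for every $q=2^{m}$. Take $a\in\FF_{q}$ of absolute trace $1$. The elliptic curve $y^{2}+xy=x^{3}+ax^{2}+1$ has $2+2M$ rational points, where $M$ counts the $x\in\FF_{q}^{*}$ such that $x+x^{-1}$ has trace $1$. Inversion acts freely on these $x$, so $M$ is even. Hence translation by the $2$-torsion point $(0,1)$ is odd. Multiplying the curve by a projective space gives examples in all dimensions.

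Next we turn to points of higher degree. Let $\varepsilon_{d}(X,f)$ be the sign of $f$ on the closed points of $X$ of degree $d$. Let $\eta_{d}(X,f)$ be its sign on the points of $X(\bar{k})$ of degree $d$.

\begin{thm}\label{thm:closed}
Let $q=2^{m}\geq4$ and let $f$ be an automorphism of an acyclic variety $X$ over $\FF_{q}$. Then $\varepsilon_{d}(X,f)=\eta_{d}(X,f)=1$ for every $d\geq1$.
\end{thm}

When $d$ is even, the statement about $\varepsilon_{d}$ does not follow from Theorem \ref{thm:main} by extending the ground field.

Our results concern biregular maps. We have not been able to extend the birational statement of Theorem \ref{thm:GLU} to all dimensions.

Here is an outline of the proof. The sign of $f$ counts inversions, so it is a sum over unordered pairs of distinct rational points. These pairs are among the rational points of the Hilbert square $H$ of $X$. We realize them as the intersection of a diagonal with a graph of Frobenius in an auxiliary smooth variety $Q$. The class of the diagonal lies in the cohomology of a line bundle on $Q$, and this cohomology is zero when $X$ is acyclic. The double cover of $H$ by ordered pairs defines a class with a simple pole along the boundary of $H$. Frobenius supplies a zero of order $q-3$ there. The zero cancels the pole precisely when $q\geq4$.

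Several ingredients have precedents. Blowing up the product of the boundaries, to separate the graph of Frobenius from the diagonal, is a device of Pink \cite{Pink} and of Kato and Saito \cite{KS}. Berlekamp \cite{Berlekamp} detected parity in characteristic two by an additive sum over pairs. Traces with values in a first homology group appear in the work of Geoghegan and Nicas \cite{GN}. The characters used in Section \ref{sec:closed} come from the sign and gyration homomorphisms of Boyle and Krieger \cite{BK}.

\section{The Hilbert square}\label{sec:hilb}

From now on $k=\FF_{q}$ has characteristic two, and $X$ is a smooth projective variety over $k$ of dimension $n$. The theorems are trivial for a point, so we assume $n\geq1$. A coherent sheaf is called \emph{null} if all its cohomology groups vanish, including $H^{0}$.

\subsection{Background on wild double covers.}

\begin{lem}\label{lem:double}
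Let $\sigma$ be an involution of a smooth projective variety $Y$ over $k$ whose fixed scheme is an effective Cartier divisor $B$. Let $\pi:Y\to\bar{Y}$ be the quotient.
\begin{enumerate}
\item Locally on $\bar{Y}$ there is a section $a$ of $\pi_{*}\OO_{Y}$ such that $e=a+\sigma a$ is an equation of $B$. For any such $a$ we have $\pi_{*}\OO_{Y}=\OO_{\bar{Y}}\oplus\OO_{\bar{Y}}a$.
\item The variety $\bar{Y}$ is smooth. The functions $e$ define a Cartier divisor $\bar{B}$ on $\bar{Y}$ with $\pi^{*}\bar{B}=B$, and there is an exact sequence
\[
0\to\OO_{\bar{Y}}\to\pi_{*}\OO_{Y}\xrightarrow{1+\sigma}\OO_{\bar{Y}}(-\bar{B})\to0.
\]
\item Pullback of forms identifies $\pi^{*}\omega_{\bar{Y}}$ with $\omega_{Y}(-B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal of $B$ is generated by the invariant functions $b+\sigma b$. It is invertible, so one of them generates it at a given point, and hence along the orbit of that point. This gives $a$. For any $b$, the function $\beta=(b+\sigma b)/e$ is regular and invariant, and it is the only invariant function for which $b+\beta a$ is invariant. This proves (1).

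In particular $\pi$ is faithfully flat. So $\bar{Y}$ is regular, and it is smooth since $k$ is perfect. The rest of (2) follows from (1). Finally, $a$ has minimal equation $a^{2}+ea+a\,\sigma a=0$, so $\Omega_{Y/\bar{Y}}$ is locally $\OO_{Y}/(e)$. The Jacobian determinant of $\pi$ generates the Fitting ideal $(e)$ of this module, which is (3).
\end{proof}

\subsection{Local coordinates.}

Let $Z$ be the blow-up of $X\times X$ along the diagonal. Its exceptional divisor $E$ is the bundle of tangent lines of $X$. Let $\sigma$ be the involution of $Z$ that exchanges the factors. It acts trivially on $E$ and freely elsewhere.

Take \'etale coordinates $t_{1},\ldots,t_{n}$ on an open subset of $X$, and write $x_{i},y_{i}$ for their two pullbacks. Near a point of $E$ we may renumber so that $x_{1}+y_{1}$ is an equation of $E$. Put
\begin{equation}\label{eq:coords}
a=x_{1},\quad e=x_{1}+y_{1},\quad\beta_{i}=\frac{x_{i}+y_{i}}{e},\quad\alpha_{i}=x_{i}+\beta_{i}a\qquad(2\leq i\leq n).
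\end{equation}
These are \'etale coordinates on $Z$. We have $\sigma a=a+e$, and the others are invariant. So the fixed scheme of $\sigma$ is $E$, and Lemma \ref{lem:double} applies.

We write $\pi:Z\to H$ for the quotient, $D$ for the divisor with $\pi^{*}D=E$, and $L=\OO_{H}(D)$. Then
\begin{equation}\label{eq:basic}
0\to\OO_{H}\to\pi_{*}\OO_{Z}\xrightarrow{1+\sigma}L^{-1}\to0
\end{equation}
is exact. Put $\nu=a^{2}+ea$. By Lemma \ref{lem:double}(1) and flat descent, $\nu,e,\alpha_{i},\beta_{i}$ are \'etale coordinates on $H$. The divisor $D$ is given by $e=0$.

\subsection{Vanishing of cohomology.}

\begin{lem}\label{lem:D}
If $X$ is acyclic then so is $D$.
\end{lem}

\begin{proof}
Let $X'$ be the base change of $X$ along the squaring automorphism of $k$. It is acyclic. Locally $\OO_{E}=\OO_{D}[a]/(a^{2}+\nu)$. Hence $E\to D$ is a flat universal homeomorphism, and $\OO_{D}$ contains all squares of functions on $E$. The composite of $E\to X$ with the relative Frobenius $X\to X'$ therefore factors through a morphism $\rho:D\to X'$. Since $E\to X'$ is flat, so is $\rho$. By cohomology and base change, it suffices to show that each geometric fiber $\Sigma$ of $\rho$ over a closed point has $R\Gamma(\Sigma,\OO_{\Sigma})=\bar{k}$.

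We work over $\bar{k}$ and center the coordinates $t_{i}$ at the corresponding point $x\in X$. On $D$ we have
\[
t_{1}^{2}=\nu,\qquad t_{i}^{2}=\alpha_{i}^{2}+\beta_{i}^{2}\nu.
\]
So $\Sigma$ is defined in $D$ by $\nu=\alpha_{2}^{2}=\cdots=\alpha_{n}^{2}=0$. Its nilradical $\cN$ is generated by the $\alpha_{i}$, and
\[
\cN^{j}/\cN^{j+1}\cong\Lambda^{j}(\cN/\cN^{2}),
\]
because in characteristic two the exterior algebra is the symmetric algebra modulo the squares of the generators.

The fiber $E_{x}\cong\PP^{n-1}$ maps bijectively to $\Sigma_{\mathrm{red}}$. The $\beta_{i}$ are \'etale coordinates on both, so this map is an isomorphism. Pullback to $E$ defines a homomorphism
\[
\cN/\cN^{2}\to\mathfrak{m}_{x}\OO_{E}/\mathfrak{m}_{x}^{2}\OO_{E}=T_{x}^{*}X\otimes\OO_{\PP^{n-1}},\qquad\alpha_{i}\mapsto t_{i}+\beta_{i}t_{1}.
\]
It is an isomorphism onto the kernel $\Omega^{1}(1)$ of $T_{x}^{*}X\otimes\OO\to\OO(1)$. Hence $\cN^{j}/\cN^{j+1}\cong\Omega_{\PP^{n-1}}^{j}(j)$. For $1\leq j\leq n-1$ the Koszul complex resolves this sheaf by sums of $\OO(-1),\ldots,\OO(j-n)$, so it is null. Only the piece $\OO_{\PP^{n-1}}$ contributes to the cohomology of $\OO_{\Sigma}$.
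\end{proof}

\begin{prop}\label{prop:H}
If $X$ is acyclic then $H$ is acyclic, and the sheaves $L^{-1}$, $L^{-2}$ and $L^{-1}|_{D}$ are null.
\end{prop}

\begin{proof}
The varieties $Z$ and $E$ are acyclic, by the formulas for a product, a smooth blow-up and a projective bundle. So \eqref{eq:basic} gives
\[
H^{i}(H,L^{-1})\cong H^{i+1}(H,\OO_{H})\qquad(i\geq0).
\]
By Lemma \ref{lem:D}, the sequence $0\to L^{-1}\to\OO_{H}\to\OO_{D}\to0$ gives $H^{0}(H,L^{-1})=0$ and
\[
H^{i+1}(H,L^{-1})\cong H^{i+1}(H,\OO_{H})\qquad(i\geq0).
\]
By induction on $i$, the sheaf $L^{-1}$ is null and $H$ is acyclic.

Tensoring \eqref{eq:basic} with $L^{-1}$ gives $0\to L^{-1}\to\pi_{*}\OO_{Z}(-E)\to L^{-2}\to0$. The middle term is null because $Z$ and $E$ are acyclic. Hence $L^{-2}$ is null, and so is $L^{-1}|_{D}=L^{-1}/L^{-2}$.
\end{proof}

\section{The sign on rational points}\label{sec:sign}

Put $N=2n=\dim H$. Let $P\subset(H\setminus D)(k)$ be the set of unordered pairs of distinct points of $X(k)$. In general $H\setminus D$ has other rational points, namely the pairs of conjugate points of degree two. In order to leave these out, we intersect in a double cover of $H\times H$ and not in $H\times H$ itself.

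\subsection{An auxiliary variety.}

Let $b:T\to H\times H$ be the blow-up along $D\times D$, with exceptional divisor $C$. We write $p_{1},p_{2}$ for the two projections to $H$, from $T$ or from any scheme over $T$. Then
\[
p_{1}^{*}D=D_{1}+C,\qquad p_{2}^{*}D=D_{2}+C,
\]
where the strict transforms $D_{1}$ and $D_{2}$ are disjoint. A prime will mark functions that come from the second factor. On $T\setminus D_{2}$ we have locally
\begin{equation}\label{eq:chart}
e=we',
\end{equation}
where $w$ is an equation of $D_{1}$ and $e'$ is an equation of $C$.

Let $W=T\times_{H\times H}(Z\times Z)$. Since $\pi$ is flat, $W$ is the blow-up of $Z\times Z$ along $E\times E$, so it is smooth. Locally $\OO_{W}$ is free over $\OO_{T}$ with basis $1,a,a',aa'$. The fixed scheme of $\sigma\times\sigma$ on $W$ is therefore defined by the invertible ideal $(e,e')$. By Lemma \ref{lem:double}, the quotient
\[
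Q=W/(\sigma\times\sigma)
\]
is smooth. It is a double cover $\varphi:Q\to T$, with involution $\sigma\times1$.

In the chart \eqref{eq:chart}, the function $s=a+wa'$ is invariant under $\sigma\times\sigma$, and $1,s,a',sa'$ is another basis of $\OO_{W}$ over $\OO_{T}$. By Lemma \ref{lem:double}(1),
\begin{equation}\label{eq:basechange}
\OO_{W}=\OO_{Q}\oplus\OO_{Q}a'.
\end{equation}
It follows that $\OO_{Q}=\OO_{T}\oplus\OO_{T}s$. The trace of $s$ is $e$, which is an equation of $D_{1}+C$. The situation on $T\setminus D_{1}$ is symmetric. So the trace gives an exact sequence
\begin{equation}\label{eq:QT}
0\to\OO_{T}\to\varphi_{*}\OO_{Q}\to\OO_{T}(-D_{1}-D_{2}-C)\to0.
\end{equation}

We define line bundles on $H$ and $Q$ by
\[
K=\omega_{H}(2D),\qquad\cF=\varphi^{*}\OO_{T}(-D_{1})\otimes p_{2}^{*}K.
\]
Lemma \ref{lem:double}(3) gives $\pi^{*}K=\omega_{Z}(E)$.

\begin{prop}\label{prop:F}
If $X$ is acyclic then $\cF$ is null.
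\end{prop}

\begin{proof}
By \eqref{eq:QT}, the sheaf $\varphi_{*}\cF$ has a filtration with the two quotients
\[
b^{*}(L^{-1}\boxtimes K)(C),\qquad b^{*}\bigl(L^{-2}\boxtimes(K\otimes L^{-1})\bigr)(2C).
\]
The center of $b$ has codimension two, so $Rb_{*}\OO_{T}(C)=\OO_{H\times H}$. The quotient $\OO_{T}(2C)/\OO_{T}(C)$ is the sheaf $\OO(-2)$ on the $\PP^{1}$-bundle $C\to D\times D$. Its only nonzero direct image is in degree one, and is the determinant $L|_{D}\boxtimes L|_{D}$ of the normal bundle of the center.

So it is enough to show that the three sheaves
\[
L^{-1}\boxtimes K,\qquad L^{-2}\boxtimes(K\otimes L^{-1}),\qquad L^{-1}|_{D}\boxtimes K|_{D}
\]
are null. In each of them the first factor is null by Proposition \ref{prop:H}, and the K\"unneth formula finishes the proof.
\end{proof}

\subsection{The diagonal and the graph of Frobenius.}

The diagonal of $Z\times Z$ pulls $E\times E$ back to $E$, so it lifts to a morphism $\tilde{\delta}:Z\to W$. Passing to quotients gives a section $\delta:H\to Q$ of $p_{2}$. Its image $\Delta$ is smooth of codimension $N$. In the chart \eqref{eq:chart} we have $w=1$ along $\Delta$, so $\varphi(\Delta)$ meets neither $D_{1}$ nor $D_{2}$. In particular $\delta^{*}\cF=K$.

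Over $(H\setminus D)\times(H\setminus D)$ the map $Q\to H\times H$ is \'etale. So on $H\setminus D$ the conormal sheaf of $\Delta$ is canonically $\Omega_{H}^{1}$, and its determinant is $\omega_{H}$.

\begin{lem}\label{lem:conormal}
This identification extends to an isomorphism between the determinant of the conormal sheaf of $\Delta$ and $K$.
\end{lem}

\begin{proof}
We may check this after the faithfully flat pullback by $\pi$. By \eqref{eq:basechange}, near $\Delta$ the scheme $W$ is the base change of $p_{2}:Q\to H$ along $\pi$. So the conormal sheaf of $\delta$ pulls back to that of $\tilde{\delta}$. In the coordinates \eqref{eq:coords}, the latter has basis
\[
a-a',\quad w-1=\frac{e-e'}{e'},\quad\alpha_{i}-\alpha_{i}',\quad\beta_{i}-\beta_{i}'.
\]
Away from $E$ these correspond to $da$, $de/e$, $d\alpha_{i}$ and $d\beta_{i}$. Their exterior product generates $\omega_{Z}(E)=\pi^{*}K$.
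\end{proof}

By Lemma \ref{lem:conormal} and the fundamental local isomorphism \cite[III.7]{RD}, the sheaf $\mathcal{E}xt^{N}(\OO_{\Delta},\cF)$ is canonically $\OO_{\Delta}$. The local cohomology of $\cF$ along $\Delta$ vanishes in degrees below $N$. So the section $1$ defines a class
\[
[\Delta]\in H_{\Delta}^{N}(Q,\cF).
\]
If $u_{1},\ldots,u_{N}$ are \'etale coordinates at a point $y\in H\setminus D$, then near $\delta(y)$ this class is the generalized fraction
\begin{equation}\label{eq:fraction}
\begin{bmatrix}du_{1}'\wedge\cdots\wedge du_{N}'\\ u_{1}-u_{1}',\ldots,u_{N}-u_{N}'\end{bmatrix}.
\end{equation}
There are no signs to keep track of in characteristic two.

Now let $\Phi:Z\to Z$ be the $q$-power Frobenius, which commutes with $\sigma$. The morphism $(\Phi,\mathrm{id})$ pulls the ideal $(e,e')$ back to $(e^{q},e)=(e)$. So it lifts to $W$, and induces a second section $\gamma:H\to Q$ of $p_{2}$. It lands in the chart \eqref{eq:chart}, with $\gamma^{*}w=e^{q-1}$. Therefore
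\begin{equation}\label{eq:pullback}
\gamma^{*}\cF=K\bigl(-(q-1)D\bigr)=\omega_{H}\bigl(-(q-3)D\bigr).
\end{equation}

For $y\in H(k)$, choose local parameters $u_{1},\ldots,u_{N}$ at $y$ and put
\[
[y]=\begin{bmatrix}du_{1}\wedge\cdots\wedge du_{N}\\ u_{1},\ldots,u_{N}\end{bmatrix}\in H_{y}^{N}(H,\omega_{H}).
\]
This class does not depend on the parameters. The trace $\int:H^{N}(H,\omega_{H})\to k$ of Serre duality is invariant under automorphisms, and sends the image of each $[y]$ to $1$; see \cite{Lipman}.

\begin{lem}\label{lem:intersection}
We have $\gamma^{-1}(\Delta)=P$ and $\gamma^{*}[\Delta]=\sum_{y\in P}[y]$.
\end{lem}

\begin{proof}
Both $\gamma$ and $\delta$ are sections of $p_{2}$, so we must find the points where they agree. Over $D$ we have $w=0$ on one and $w=1$ on the other. Now take a geometric point $z$ of $Z\setminus E$, that is, an ordered pair of distinct points of $X$. The sections agree at $\pi(z)$ if and only if $(\Phi z,z)$ equals $(z,z)$ or $(\sigma z,\sigma z)$. The second case is impossible since $\sigma z\neq z$. The first says that both points of the pair are rational. So $\gamma^{-1}(\Delta)=P$.

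Take local parameters $u_{i}$ at $y\in P$. Then $\gamma^{*}(u_{i}-u_{i}')=u_{i}(1+u_{i}^{q-1})$ and $\gamma^{*}du_{i}'=du_{i}$. Each unit $1+u_{i}^{q-1}$ has value $1$ at $y$, so \eqref{eq:fraction} pulls back to $[y]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

Suppose $X$ is acyclic and $q\geq4$. Let $G=\Z$ act on $X$ through the automorphism $f$. All our constructions are canonical, and $f$ commutes with Frobenius. So $G$ acts on $Z$, $H$ and $Q$, compatibly with $\pi$, $\delta$ and $\gamma$. The sheaves above are $G$-equivariant, and $[\Delta]$ is invariant.

We use equivariant sheaf cohomology \cite[Chapter V]{Tohoku}. For an equivariant sheaf $\cM$ on a $G$-scheme $Y$ and an invariant closed subset $S$, let $H_{G,S}^{i}(Y,\cM)$ be the derived functors of invariant sections with support in $S$. We omit $S$ when $S=Y$. These groups are functorial for equivariant pullback. Since $G$ has cohomological dimension one, there are natural exact sequences
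\begin{equation}\label{eq:HS}
0\to H^{1}\bigl(G,H_{S}^{i-1}(Y,\cM)\bigr)\to H_{G,S}^{i}(Y,\cM)\to H_{S}^{i}(Y,\cM)^{G}\to0.
\end{equation}
If $Y$ is smooth, $\cM$ is locally free and $S$ has codimension $N$, this gives $H_{G,S}^{N}(Y,\cM)=H_{S}^{N}(Y,\cM)^{G}$. So we have equivariant classes
\[
[\Delta]\in H_{G,\Delta}^{N}(Q,\cF),\qquad c=\sum_{y\in P}[y]\in H_{G,P}^{N}\bigl(H,\omega_{H}(-D)\bigr).
\]
The second makes sense because $P$ is disjoint from $D$.

\medskip
\textbf{The class $c$ vanishes globally.} By Proposition \ref{prop:F} and \eqref{eq:HS}, we have $H_{G}^{N}(Q,\cF)=0$. Since $q\geq4$, formula \eqref{eq:pullback} gives an equivariant inclusion $\gamma^{*}\cF\subset\omega_{H}(-D)$. This is the only use of the hypothesis $q\neq2$. We obtain a commutative square
\[
\begin{array}{ccc}
H_{G,\Delta}^{N}(Q,\cF) & \longrightarrow & H_{G}^{N}(Q,\cF)=0\\
\big\downarrow{\scriptstyle\gamma^{*}} &  & \big\downarrow{\scriptstyle\gamma^{*}}\\
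H_{G,P}^{N}\bigl(H,\omega_{H}(-D)\bigr) & \longrightarrow & H_{G}^{N}\bigl(H,\omega_{H}(-D)\bigr).
\end{array}
\]
By Lemma \ref{lem:intersection} the left arrow sends $[\Delta]$ to $c$. Hence $c$ maps to zero in $H_{G}^{N}(H,\omega_{H}(-D))$.

\medskip
\textbf{The boundary of $c$ counts inversions.} Tensor \eqref{eq:basic} with $\omega_{H}$ to get the equivariant sequence
\begin{equation}\label{eq:twisted}
0\to\omega_{H}\to\omega_{H}\otimes\pi_{*}\OO_{Z}\to\omega_{H}(-D)\to0.
\end{equation}
Let $\partial$ be its connecting homomorphism. These three sheaves have cohomology with support in $P$ only in degree $N$. So $H_{P}^{N}$ turns \eqref{eq:twisted} into a short exact sequence of $G$-modules, and
\[
\partial c\in H_{G,P}^{N+1}(H,\omega_{H})=H^{1}\bigl(G,H_{P}^{N}(H,\omega_{H})\bigr)
\]
is the usual boundary in group cohomology. It is the class of the cocycle with value $f\tilde{c}-\tilde{c}$ on the generator of $G$, for any lift $\tilde{c}$ of $c$.

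Fix a total order on $X(k)$. The fiber of $\pi$ over $y\in P$ consists of two rational points, the two orderings of the pair $y$. Let $h_{y}$ be the function on this fiber that is $1$ at the increasing ordering and $0$ at the decreasing one. The class $[y]$ is killed by the maximal ideal of $y$, and $h_{y}+\sigma h_{y}=1$. So
\[
\tilde{c}=\sum_{y\in P}[y]\otimes h_{y}
\]
is a well-defined lift of $c$. Let $I\subset P$ be the set of pairs whose order is reversed by $f$. Then $f$ carries $h_{y}$ to $h_{f(y)}$ if $y\notin I$, and to $h_{f(y)}+1$ if $y\in I$. Therefore
\[
f\tilde{c}-\tilde{c}=\sum_{y\in I}[f(y)].
\]

Now forget supports. Since $H^{N+1}(H,\omega_{H})=0$, the sequence \eqref{eq:HS} and the trace give a map
\[
H_{G}^{N+1}(H,\omega_{H})=H^{1}\bigl(G,H^{N}(H,\omega_{H})\bigr)\xrightarrow{\ \int\ }H^{1}(G,k)=k.
\]
It sends the image of $\partial c$ to $|I|\cdot1\in k$. That image is zero, because $c$ vanishes globally and $\partial$ commutes with forgetting supports. So the number $|I|$ of inversions of $f$ is even.\qed

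\section{Points of higher degree}\label{sec:closed}

We deduce Theorem \ref{thm:closed} by an induction that passes from $X$ to its Hilbert square. This is possible because $H$ is again acyclic.

Let $\Gamma_{r}$ be the group of permutations of $X(\FF_{q^{r}})$ that commute with the $q$-power Frobenius, which we again denote by $\Phi$. For $d\mid r$, the signs $\varepsilon_{d}$ and $\eta_{d}$ are characters of $\Gamma_{r}$.

\begin{lem}\label{lem:characters}
Every homomorphism $\Gamma_{r}\to\{\pm1\}$ is a product of characters $\varepsilon_{d}$ and $\eta_{d}$ with $d\mid r$. If $d$ is odd then $\varepsilon_{d}=\eta_{d}$.
\end{lem}

\begin{proof}
The group $\Gamma_{r}$ is the product over $d\mid r$ of the wreath products $(\Z/d\Z)\wr S_{M_{d}}$, where $M_{d}$ is the number of closed points of degree $d$. The abelianization of such a factor is generated by the following two elements, when they exist. The first acts by $\Phi$ on one orbit and trivially elsewhere. It has order $d$, with $\varepsilon_{d}=1$ and $\eta_{d}=(-1)^{d-1}$. The second is an involution that exchanges two orbits and fixes the remaining points. It has $\varepsilon_{d}=-1$ and $\eta_{d}=(-1)^{d}$. Both statements follow from these values.
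\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Theorem \ref{thm:main} over $\FF_{q^{r}}$ says that $\prod_{d\mid r}\eta_{d}(X,f)=1$ for every $r$. So $\eta_{d}(X,f)=1$ for every $d$.

We prove $\varepsilon_{d}(X,f)=1$ by induction on $d$, for all acyclic $X$ and all $f$ at once. The case of odd $d$ follows from Lemma \ref{lem:characters}. Let $d=2r$. The closed points of $H$ of degree $r$ fall into three $f$-invariant classes.
\begin{enumerate}
\item Those on $D$. The map $E\to D$ is an equivariant bijection on $\bar{k}$-points that commutes with Frobenius. So the sign of $f$ on this class is $\varepsilon_{r}(E,f)$. It is $1$ by induction, since $E$ is acyclic.
\item The orbits of length $r$ of pairs $\{x,y\}$, $x\neq y$, where $\Phi^{r}$ fixes $x$ and $y$. The group $\Gamma_{r}$ acts on this class, and the sign of the action is a homomorphism $\Gamma_{r}\to\{\pm1\}$. It is trivial on $f$, by Lemma \ref{lem:characters} and induction.
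\item The orbits of length $r$ of pairs $\{x,y\}$, $x\neq y$, where $\Phi^{r}$ exchanges $x$ and $y$. Here $x$ has degree $2r'$ with $r/r'$ an odd integer. Then $\Phi^{r'}$ already exchanges $x$ and $y$, so $r'=r$. Thus $x\mapsto\{x,\Phi^{r}x\}$ identifies the closed points of $X$ of degree $2r$ with this class. The sign of $f$ on it is $\varepsilon_{2r}(X,f)$.
\end{enumerate}
Multiplying the three signs gives $\varepsilon_{r}(H,f)=\varepsilon_{2r}(X,f)$. The variety $H$ is acyclic by Proposition \ref{prop:H}, so the left side is $1$ by induction.
\end{proof}

\end{document}
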